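\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{A Direct PTAS for Weighted Flow Time on a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted flow time problem, jobs with release times, processing times,
and weights must be scheduled preemptively on one machine so that the weighted
sum of the times they spend in the system is as small as possible. Armbruster,
Rohwedder, and Wiese [STOC 2023] proved that the problem has a PTAS. Their proof
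has three layers: a reduction to polynomially bounded input due to Feige,
Kulkarni, and Li [SODA 2019], a reduction to a geometric covering problem due to
Rohwedder and Wiese [STOC 2021], and a dynamic program for the covering problem.

We give a short, self-contained proof that uses neither reduction. The algorithm
is one recurrence over the jobs in order of release. It cuts the time axis at
points that are chosen by their number of trailing binary zeros. It runs in
polynomial time because it rounds the numbers it stores, and we justify this by
showing that some near-optimal solution leaves an inverse polynomial fraction of
every interval unused. The exponent of the running time is $O(1/\epsilon^3)$,
whereas the original bound has an exponent that is exponential in $1/\epsilon$.
\end{abstract}

\section{Introduction}

Weighted flow time is one of the standard measures for how long jobs wait in a
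schedule. An instance has $n$ jobs and one machine. Job $j$ becomes available at
an integer time $r_j\ge0$, needs $p_j$ units of processing, and has weight $w_j$,
where $p_j$ and $w_j$ are positive integers. The machine may interrupt a job and
continue it later. If $j$ completes at time $C_j$, its flow time is $C_j-r_j$.
We want a schedule that minimizes $\sum_j w_j(C_j-r_j)$, and we write $\OPT$ for
this minimum. The problem is strongly NP-hard~\cite{LLLR84}.

For many years not even a constant approximation ratio was known. Batra, Garg,
and Kumar~\cite{BGK18} obtained one in pseudo-polynomial time. Feige, Kulkarni,
and Li~\cite{FKL19} then showed how to make any such algorithm polynomial: they
solve overlapping subinstances and merge the schedules by rounding an LP for
geometric set cover. Rohwedder and Wiese~\cite{RW21} reached the ratio
$2+\epsilon$ through a reduction to covering rays by rectangles, which are
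aligned with a randomly shifted hierarchical grid. Finally, Armbruster,
Rohwedder, and Wiese~\cite{ARW23} solved this covering problem exactly by a
dynamic program (DP). Combined with the two reductions, this gives a
PTAS.\footnote{See also their journal article~\cite{ARW26}. We were not able to
consult it, and our comparisons refer to the arXiv version of~\cite{ARW23}.}

The same authors later gave a much simpler algorithm that avoids both
reductions, but its ratio is $6+\epsilon$~\cite{ARW24}. This raises the question
whether the ratio $1+\epsilon$ has an equally direct proof.

\subsection{Our Contribution}

We give such a proof. It yields a deterministic PTAS for arbitrary input numbers,
and it relies on no outside result.

We keep two ideas from the earlier work. The first is due to Rohwedder and
Wiese~\cite{RW21}, who build on~\cite{BGK18}. The time after the release of a job
is divided into blocks, and the job may choose a separate deadline in each block.
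In return, it pays its whole flow time again in every block in which it is
unfinished. The second is due to Armbruster, Rohwedder, and Wiese~\cite{ARW23}:
inside one block, $O_\epsilon(1)$ numbers summarize all decisions about earlier
jobs. Our backlog recursion~\eqref{eq:backlog} is a rounded form of their update
rule for these numbers. Two new ingredients remove the rest of the machinery.

First, we need no shifted grid. Each job has a standard set of dyadic candidate
deadlines, similar to those in~\cite{BGK18} and in the QPTAS of~\cite{ARW24}. We
end a block at a candidate if its number of trailing binary zeros lies in a fixed
residue class modulo $1/\epsilon^2$. This is an instance of the shifting
technique~\cite{Baker94,HM85}. Since the rule does not depend on the job, the
blocks of later jobs refine those of earlier jobs, and the DP needs only one kind
of transition. A block contains $O(1/\epsilon^3)$ candidates, and this number is
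the exponent of our running time. The exponent in~\cite{ARW23} is $O(K^2)$ with
$K=(2/\epsilon)^{1/\epsilon}$.

Second, we show that there are near-optimal deadlines that remain feasible on a
machine that is slower by a factor $1-\Omega_\epsilon(1/n^3)$
(Lemma~\ref{lem:slack}). Hence the DP can round its numbers geometrically, and it
runs in polynomial time without the reduction of~\cite{FKL19}. The idea of making
room by postponing a few deadlines, and of averaging over classes of jobs to make
this cheap, comes from~\cite{FKL19}. However, we only need the postponed deadlines
to exist, and we write them down explicitly, without an LP or a set cover
instance.

\subsection{Other related work}

Let $P$ be the ratio of the largest to the smallest processing time. Chekuri and
Khanna~\cite{CK02} gave a QPTAS for quasi-polynomially bounded input, and a PTAS
for constant $P$. For arbitrary non-decreasing cost functions of the completion
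times, Bansal and Pruhs~\cite{BP14} obtained an $O(\log\log P)$-approximation.
For quasi-polynomially bounded processing times, this more general problem has a
$(2+\epsilon)$-approximation in quasi-polynomial time~\cite{ARW25}.

Online, logarithmic competitive ratios are possible for weighted flow time, see
Azar and Touitou~\cite{AT18}. Constant ratios are not, as Bansal and
Chan~\cite{BC09} proved for deterministic algorithms and
Lindermayr~\cite{Lin26} for randomized ones.

\section{Deadline Problem}\label{sec:plans}

In this section we restate the problem as a choice of deadlines, and then relax
it to a choice of one deadline per block. We number the jobs so that
$r_1\le\dots\le r_n$, and we assume that $k:=1/\epsilon$ is an integer with
$k\ge2$. After multiplying all release times and processing times by $k$, we have
$p_j\ge k$ for each job $j$. We set
\[
T:=r_n+\sum_j p_j
\qquad\text{and}\qquad
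\delta:=\frac{\epsilon^2}{12\cdot 2^k n^3}\,.
\]

\paragraph*{Deadlines.}
For deadlines $d_j>r_j$ we define $\cost(d):=\sum_j w_j(d_j-r_j)$, and we let
$\load(s,t)$ be the total processing time of the jobs with $r_j\ge s$ and
$d_j\le t$. The earliest-deadline-first rule (EDF) always runs a released,
unfinished job of smallest deadline. The following lemma is classical.

\begin{lemma}[\cite{Horn74}, see also \cite{BP14}]\label{lem:edf}
If the deadlines are integers and $\load(s,t)\le t-s$ for all integers
$0\le s\le t$, then EDF meets all deadlines.
\end{lemma}

\begin{proof}
Suppose that job $j$ is unfinished at time $t=d_j$. Let $s\le r_j$ be minimal
such that throughout $[s,t)$ EDF runs jobs with deadline at most $t$; this is an
integer. No such job is waiting just before $s$, so $j$ and all jobs run during
$[s,t)$ are released at time $s$ or later. Hence $\load(s,t)>t-s$.
\end{proof}

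We say that the deadlines \emph{have slack} if $\load(s,t)\le(1-\delta)(t-s)$ for
all $0\le s\le t$. Postponing a deadline preserves this property. We show next
that slack is cheap. The idea is to keep a few light jobs open after they
complete, so that the time spent on them does not count towards the load.

\begin{lemma}\label{lem:slack}
There are real deadlines $d_j\ge r_j+p_j$ that have slack and satisfy
$\cost(d)\le(1+9\epsilon)\OPT$.
\end{lemma}

\begin{proof}
Fix an optimal schedule on $[0,\infty)$ with completion times $C_j$, and regard
idle time as spent on a dummy job of weight $0$. Call a moment
\emph{$\lambda$-heavy} if the running job has weight greater than $\lambda$, and
\emph{$\lambda$-light} otherwise. Let $H(\lambda)$ be the total amount of
$\lambda$-heavy time. From $\sum_j w_jp_j\le\OPT$ we get $H(\lambda)\le\OPT/\lambda$
and
\[
\sum_{i\ge0}2^iH(2^i)=\sum_j p_j\sum_{i\ge0:\,2^i<w_j}2^i\le2\,\OPT .
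\]
Thus for some $a\in\{0,\dots,k-1\}$ the set $\Lambda:=\{2^a,2^{a+k},2^{a+2k},\dots\}$
satisfies $\sum_{\lambda\in\Lambda}\lambda H(\lambda)\le2\epsilon\,\OPT$.

\emph{Construction.}
For each $\lambda\in\Lambda$, divide $[0,\infty)$ into consecutive intervals of
the form $[u,u')$, called \emph{$\lambda$-phases}, each of which contains exactly
$\mu_\lambda:=\epsilon\,\OPT/(n\lambda)$ units of $\lambda$-light time. In each
phase choose a job, possibly the dummy, that receives at least $\mu_\lambda/(n+1)$
of this light time, and call it the \emph{donor} of the phase. Its weight is at
most $\lambda$. For a real job $j$, let $E_{j,\lambda}$ be the set of times
$u\ge C_j$ such that $j$ is the donor of the $\lambda$-phase containing $u$ or of
the one before it. Every phase with donor $j$ begins before $C_j$. Therefore
$E_{j,\lambda}$ is either empty or an interval $[C_j,u')$ that lies within two
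consecutive phases. We define
\[
d_j:=C_j+\frac{\epsilon\,\OPT}{nw_j}+\sum_{\lambda\in\Lambda}|E_{j,\lambda}| .
\]

\emph{Cost.}
The first two terms contribute $(1+\epsilon)\OPT$ to $\cost(d)$. We split each
$E_{j,\lambda}$ into its $\lambda$-heavy and its $\lambda$-light part. For fixed
$\lambda$, each moment lies in $E_{j,\lambda}$ for at most two jobs $j$, both of
weight at most $\lambda$. So the heavy parts contribute at most
$\sum_{\lambda\in\Lambda}2\lambda H(\lambda)\le4\epsilon\,\OPT$. The light part of
$E_{j,\lambda}$ has length at most $2\mu_\lambda$, and it is empty if
$\lambda<w_j$. So the light parts contribute at most
$w_j\sum_{\lambda\in\Lambda,\,\lambda\ge w_j}2\mu_\lambda\le4\epsilon\,\OPT/n$ for
each job $j$. Altogether, $\cost(d)\le(1+9\epsilon)\OPT$.

\emph{Slack.}
Fix $s\le t$ and let $A$ be the set of jobs counted in $\load(s,t)$. We may assume
that $A\ne\emptyset$. Let $i$ be a job of minimum weight in $A$, so that
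$\load(s,t)\le\OPT/w_i$. Choose $\lambda\in\Lambda$ with
\[
3knw_i\le\lambda\le 2^k\cdot3knw_i .
\]
The interval $[s,t]$ contains $[C_i,d_i]$, which has length at least
$\OPT/(knw_i)\ge3\,\OPT/\lambda$. Since $H(\lambda)\le\OPT/\lambda$, it contains
at least $2\,\OPT/\lambda>2\mu_\lambda$ units of $\lambda$-light time. Hence the
$\lambda$-phase containing $t$ has a predecessor, and this predecessor lies inside
$[s,t]$. Its donor is not in $A$: if the donor is a real job $j$, then $C_j>t$ or
$t\in E_{j,\lambda}$, and in both cases $d_j>t$. During $[s,t]$ the optimal
schedule processes all jobs of $A$ completely, and it spends at least
$\mu_\lambda/(n+1)$ on this donor. Therefore
\[
t-s-\load(s,t)\ \ge\ \frac{\mu_\lambda}{n+1}\ \ge\
\frac{\epsilon^2}{6\cdot2^kn^3}\cdot\frac{\OPT}{w_i}\ \ge\ 2\delta\cdot\load(s,t).
\]
It follows that $\load(s,t)\le(t-s)/(1+2\delta)\le(1-\delta)(t-s)$.
\end{proof}

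\paragraph*{Candidates.}
For each job $j$ we divide $(r_j,\infty)$ into the \emph{windows}
\[
W_{j,0}:=(r_j,\ r_j+2k]
\qquad\text{and}\qquad
W_{j,\ell}:=(r_j+k2^\ell,\ r_j+k2^{\ell+1}]\quad\text{for }\ell\ge1 .
\]
The \emph{candidates} of $j$ are the multiples of $2^\ell$ in $W_{j,\ell}$, for all
$\ell\ge0$. We denote their set by $D_j$. Each window contains at least $k$ and at
most $2k$ candidates.

\paragraph*{Blocks.}
The \emph{level} of a positive integer $z$ is the largest $\ell$ such that $2^\ell$
divides $z$. Fix an \emph{offset} $\alpha\in\{0,\dots,k^2-1\}$; the algorithm will
try all of them. A \emph{cut} of $j$ is a candidate of $j$ whose level is congruent
to $\alpha$ modulo $k^2$. The cuts of $j$ divide $[r_j,T)$ into $O(k\log T)$
intervals of the form $[b,b')$, which we call the \emph{blocks} of $j$.

\begin{lemma}\label{lem:blocks}
The following statements hold for each offset.
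\begin{enumerate}
\item[(a)] If $z\in D_j$ and $z>r_{j+1}$, then $z\in D_{j+1}$.
\item[(b)] Each block of $j+1$ is contained in a block of $j$.
\item[(c)] Each block of $j$ contains at most $4k^3$ candidates of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in W_{j,\ell}$ and $z>r_{j+1}$, then $z\in W_{j+1,\ell'}$ for some
$\ell'\le\ell$. This gives (a). Hence each cut of $j$ after $r_{j+1}$ is a cut of
$j+1$, which gives (b). The window $W_{j,\ell}$ contains two consecutive multiples
of $2^\ell$, and one of them has level exactly $\ell$. So among any $k^2$
consecutive windows one contains a cut. Thus a block meets at most $k^2+1$
windows, and it contains at most $2k(k^2+1)\le4k^3$ candidates.
\end{proof}

\paragraph*{Plans.}
A \emph{plan} chooses, for each job $j$ and each block $B=[b,b')$ of $j$, a
\emph{local deadline}
\[
x_{j,B}\in X(j,B):=\{b,b'\}\cup(D_j\cap B).
\]
The price of a choice $x$ is $\price(j,B,x):=0$ if $x=b$, and
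$\price(j,B,x):=w_j(x-r_j)$ otherwise. The price of the plan is the sum of the
prices of its choices. Job $j$ is \emph{due} at an integer time $t\in B$ if
$x_{j,B}\le t$, and no job is due before its release time. Thus $x_{j,B}=b$ claims
that $j$ is finished when $B$ begins, and $x_{j,B}=b'$ claims nothing during $B$.
The choices for different blocks need not be consistent with each other.

For a plan and integers $0\le s\le t<T$, let $\load(s,t)$ be the total processing
time of the jobs with $r_j\ge s$ that are due at $t$. The plan is \emph{feasible}
if $\load(s,t)\le t-s$ for all such $s$ and $t$, and it \emph{has slack} if even
$\load(s,t)\le(1-\delta)(t-s)$. The next two lemmas show that we can work with
plans instead of schedules.

\begin{lemma}\label{lem:plan-to-schedule}
From a feasible plan we can compute in polynomial time a schedule whose weighted
flow time is at most the price of the plan.
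\end{lemma}

\begin{proof}
Let $d_j$ be the smallest integer in $[r_j,T]$ such that $j$ is due at all integers
in $[d_j,T)$. Feasibility for $s=t=r_j$ shows that $j$ is not due at $r_j$. So
$d_j>r_j$, and $j$ is not due at $d_j-1$. In the block $B=[b,b')$ containing
$d_j-1$ we thus have $x_{j,B}\ge d_j>b$, and this choice has price at least
$w_j(d_j-r_j)$. Hence $\cost(d)$ is at most the price of the plan.

The deadlines $d$ satisfy the condition of Lemma~\ref{lem:edf}. For $t<T$ this
holds because each job with $d_j\le t$ is due at $t$. For $t\ge T$, either $s>r_n$
and the load is zero, or $t-s\ge\sum_jp_j$. We output the EDF schedule.
\end{proof}

\begin{lemma}\label{lem:good-plan}
For some offset there is a plan that has slack and price at most
$(1+O(\epsilon))\OPT$.
\end{lemma}

\begin{proof}
Take the deadlines from Lemma~\ref{lem:slack}. If $d_j\in W_{j,\ell}$, then
$d_j-r_j\ge k2^\ell$; for $\ell=0$ this uses $p_j\ge k$. Round $d_j$ up to a
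multiple of $2^{\ell+1}$. The result lies in $W_{j,\ell}$ or $W_{j,\ell+1}$, so it
is a candidate, and $d_j-r_j$ grows by a factor of at most $1+2\epsilon$. From now
on $d$ denotes the rounded deadlines. They have slack, and
$\cost(d)\le(1+2\epsilon)(1+9\epsilon)\OPT$.

For each block $B=[b,b')$ of $j$, let $x_{j,B}$ be the point of $[b,b']$ closest to
$d_j$. Then $j$ is due at $t<T$ if and only if $d_j\le t$, so this plan has slack.
Job $j$ pays only in the blocks that begin before $d_j$. In the last of them it pays
at most $w_j(d_j-r_j)$. Each of the others ends at a cut $z<d_j$, and there $j$
pays $w_j(z-r_j)$. Now let $\ell$ be the index with $d_j\in W_{j,\ell}$. Then
\[
\sum_{z\in D_j,\ z<d_j}(z-r_j)\ \le\ \sum_{i=0}^{\ell}2k\cdot k2^{i+1}
\ \le\ 8k\cdot k2^\ell\ \le\ 8k\,(d_j-r_j).
\]
Each candidate is a cut for exactly one of the $k^2$ offsets. Hence the price of
the plan, averaged over the offsets, is at most
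$(1+8k/k^2)\cost(d)=(1+8\epsilon)\cost(d)$.
\end{proof}

\section{Dynamic Program}

Fix an offset. From now on $t$ always denotes an integer. To check the constraints
of a plan for one time $t$, imagine running the jobs that are due at $t$ in order
of release. All that job $j$ needs to know about the earlier jobs is their
\emph{backlog}, i.e., the amount of their work that remains at time $r_j$. As a
function of $t$, the backlog changes only at candidates of $j$. So within one block
it is described by $O(k^3)$ numbers, and these will be the parameters of a DP-cell.

To obtain polynomially many DP-cells, we round the backlog up. Let $\eta:=\delta/n$
and
\[
R:=\{0\}\cup\{\lfloor(1+\eta)^i\rfloor : i=0,1,2,\dots\}.
\]
For an integer $y$, let $\up{y}$ be the smallest element of $R$ that is at least
$y$. Then $\up{y}=0$ for $y\le0$, and $y\le\up{y}\le(1+\eta)y$ for $y>0$.

Consider a plan and a time $t<T$. Let $q_j(t):=p_j$ if $j$ is due at $t$, and
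$q_j(t):=0$ otherwise. For the jobs released by time $t$ we define the rounded
backlogs by $f_1(t):=0$ and
\begin{equation}\label{eq:backlog}
f_{j+1}(t):=\up{\,r_j+f_j(t)+q_j(t)-r_{j+1}\,}.
\end{equation}
We say that the plan is \emph{accepted} if
\begin{equation}\label{eq:test}
r_j+f_j(t)+q_j(t)\le t
\end{equation}
for each job $j$ and each $t\in[r_j,T)$.

\begin{lemma}\label{lem:accepted}
Every accepted plan is feasible, and every plan that has slack is accepted.
\end{lemma}

\begin{proof}
We fix $t$ and omit it from the notation. Suppose that the plan is accepted. Let
$i,\dots,j$ be the jobs released during $[s,t]$; if there are none, then
$\load(s,t)=0$. By~\eqref{eq:backlog} we have $r_{h+1}+f_{h+1}\ge r_h+f_h+q_h$ for
$i\le h<j$. Summing these inequalities and using~\eqref{eq:test}, we get
\[
s+\load(s,t)\ \le\ r_i+f_i+(q_i+\dots+q_j)\ \le\ r_j+f_j+q_j\ \le\ t .
\]

Now suppose that the plan has slack, and that $j$ is the first job that
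violates~\eqref{eq:test} at $t$. Let $i\le j$ be the last index with $f_i=0$. For
$i\le h<j$, the number that is rounded to obtain $f_{h+1}$ is positive. It is at
most $t-r_{h+1}\le t-r_i$, because $h$ satisfies~\eqref{eq:test}. Hence
$r_{h+1}+f_{h+1}\le r_h+f_h+q_h+\eta(t-r_i)$. Summing gives
\[
r_j+f_j+q_j\ \le\ r_i+\load(r_i,t)+n\eta(t-r_i)
\ \le\ r_i+(1-\delta)(t-r_i)+\delta(t-r_i)\ =\ t,
\]
a contradiction.
\end{proof}

It remains to compute an accepted plan of minimum price.

\subsection{Definition of the DP-table}

A DP-cell is a triple $(j,B,f)$ that consists of
\begin{itemize}
\item a job $j$,
\item a block $B$ of $j$, and
\item a function $f$ from the integers in $B$ to $R\cap[0,2T]$ such that
$f(t)=f(t-1)$ whenever $t-1,t\in B$ and $t\notin D_j$.
\end{itemize}
We store $f$ by its values at the left endpoint of $B$ and at the points of
$D_j\cap B$.

The task in this DP-cell is to choose a local deadline $x_{j',B'}$ for each job
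$j'\ge j$ and each block $B'\subseteq B$ of $j'$. For each $t\in B$, we start the
recursion~\eqref{eq:backlog} at $f_j(t):=f(t)$, and we require~\eqref{eq:test} for
all jobs $j'\ge j$ with $r_{j'}\le t$. This is well defined, since by
Lemma~\ref{lem:blocks}(b) the block of $j'$ that contains $t$ lies in $B$. Let
$V(j,B,f)$ be the minimum total price of such choices, or $\infty$ if there are
none. Each block of each job lies in exactly one block of job $1$. So the minimum
price of an accepted plan is $\sum_B V(1,B,0)$, where $B$ ranges over the blocks of
job $1$.

\subsection{Filling in the DP-table}

Consider a DP-cell $(j,B,f)$. For $x\in X(j,B)$ and $t\in B$, let $q^x(t):=p_j$ if
$x\le t$, and $q^x(t):=0$ otherwise. We call $x$ \emph{admissible} if
$r_j+f(t)+q^x(t)\le t$ for all $t\in B$. If $j<n$, we define
$f^x(t):=\up{r_j+f(t)+q^x(t)-r_{j+1}}$.

\begin{lemma}\label{lem:recurrence}
We have
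\[
V(j,B,f)=\min_{x\text{ admissible}}
\Big\{\price(j,B,x)+\sum_{B'}V\big(j+1,B',f^x|_{B'}\big)\Big\},
\]
where $B'$ ranges over the blocks of $j+1$ contained in $B$. For $j=n$ the sum is
empty, and a minimum over no choices is $\infty$.
\end{lemma}

\begin{proof}
First we check that $(j+1,B',f^x|_{B'})$ is a DP-cell. As $x$ is admissible, the
values of $f^x$ are at most $(1+\eta)T\le2T$. If $t-1,t\in B'$ and
$f^x(t)\ne f^x(t-1)$, then $f$ or $q^x$ changes at $t$, so $t\in D_j$. Since
$t>r_{j+1}$, Lemma~\ref{lem:blocks}(a) gives $t\in D_{j+1}$.

Job $j$ satisfies~\eqref{eq:test} throughout $B$ exactly if $x=x_{j,B}$ is
admissible, and then $f_{j+1}=f^x$. By Lemma~\ref{lem:blocks}(b), each remaining
choice and each remaining constraint belongs to exactly one block $B'$, and a
constraint for a time in $B'$ involves only $f^x|_{B'}$ and the choices inside
$B'$. So what remains are the tasks of the DP-cells $(j+1,B',f^x|_{B'})$, and they
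are independent.
\end{proof}

Let $N$ be the length of the input in bits.

\begin{lemma}\label{lem:time}
For a given offset, we can compute an accepted plan of minimum price, or find that
there is none, in time $(2^kN)^{O(k^3)}$.
\end{lemma}

\begin{proof}
There are $O(nk\log T)$ pairs $(j,B)$. By Lemma~\ref{lem:blocks}(c), a function $f$
is given by at most $4k^3+1$ values, and for each value there are
$O(\eta^{-1}\log T)=O(2^kk^2n^4\log T)$ options. Thus there are $(2^kN)^{O(k^3)}$
DP-cells. We fill them in for $j=n,n-1,\dots,1$ using Lemma~\ref{lem:recurrence},
and we recover the plan from the minimizers. A DP-cell has $O(k^3)$ choices for
$x$. It suffices to test admissibility at the left endpoint of $B$ and at the
points of $D_j\cap B$, because $f+q^x$ is constant from each of these points until
the next.
\end{proof}

The algorithm applies Lemma~\ref{lem:time} for each of the $k^2$ offsets and keeps
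the cheapest plan found. By Lemmas~\ref{lem:good-plan} and~\ref{lem:accepted}, this
plan exists, is feasible, and has price at most $(1+O(\epsilon))\OPT$.
Lemma~\ref{lem:plan-to-schedule} turns it into a schedule. Dividing $\epsilon$ by a
suitable constant, we obtain the main theorem of~\cite{ARW23}.

\begin{theorem}
For every $\epsilon\in(0,1]$, a deterministic algorithm computes a preemptive
single-machine schedule of weighted flow time at most $(1+\epsilon)\OPT$ in time
$(2^{1/\epsilon}N)^{O(1/\epsilon^3)}$. In particular, the problem has a PTAS.
\end{theorem}

\end{document}
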